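\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fdd}{\stackrel{\textnormal{fdd}}{\Rightarrow}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uS}{\underline{S}}
\newcommand{\oF}{\overline{F}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title[The binary, homogeneous class: a short proof]{The binary, homogeneous universality class of Crump--Mode--Jagers forests: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schertzer and Simatos proved that the height process, the contour process and the reflected Lukasiewicz path of a Crump--Mode--Jagers forest with heavy-tailed life lengths and renewal-like births converge, up to constants, to the same reflected stable process, in the sense of finite-dimensional distributions. We give a short, self-contained proof under the same assumptions. The three processes are compared path by path, and the error is bounded by decomposing a tree at its root. No ladder process, local time or fluctuation theory is needed. The comparison is uniform in time, so it also gives the functional convergence of the height process, which these authors had conjectured.
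\end{abstract}

\maketitle

\section{Introduction}

In the series~\cite{SS18, SS19, SS21}, Schertzer and Simatos study scaling limits of Crump--Mode--Jagers (CMJ) forests. The present paper gives a new proof of the main theorem of~\cite{SS21}. In a CMJ forest, the lives of the individuals are described by independent copies of a pair $(V, \cP)$, where:
\begin{itemize}
	\item $V > 0$ is the age at which the individual dies;
	\item $\cP$ is a finite point measure on $(0,V]$, which records the ages at which it gives birth.
\end{itemize}

\subsection{Three universality classes}

Each paper of the series gives conditions under which a CMJ forest has the same scaling limit as a classical model.
\begin{description}
	\item[Galton--Watson class] In the model, lives have unit length and births occur at death. The limits are the Brownian and L\'evy trees~\cite{Aldous93, DLG02}. By~\cite{SS18}, the class contains forests in which life lengths and ages at childbearing have finite means.
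	\item[Bellman--Harris class] Births still occur at death, but the life length is random and independent of the number of children. Conditions for belonging to this class are given in~\cite{SS19}.
	\item[Binary, homogeneous class] Births form a Poisson process stopped at an independent time $V$. Lambert~\cite{Lambert10} showed that a suitable contour of such a tree is a L\'evy process.
\end{description}

\subsection{Two proofs for the binary, homogeneous class}

The theorem of~\cite{SS21} says that, when $V$ has a heavy tail, the Poisson process in the third model may be replaced by any point process that obeys a law of large numbers and a mild bound on upper deviations.

The original proof is the only one we know of. It starts from an identity in law from~\cite{SS19}, which involves a bivariate renewal process built on the ladder times of the Lukasiewicz path. The step of this renewal process is described by size-biasing and shown to be in a bivariate stable domain of attraction. Convergence of ladder processes and fluctuation theory for L\'evy processes are then used to pass to the limit at a local time. This gives the height process at fixed times. The contour process requires, in addition, a transfer theorem which is one of the main results of~\cite{SS18}.

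We use none of these tools. To each individual we attach a \emph{discrepancy}, which measures how far its births are from being evenly spaced. Up to constants, the height and contour processes differ from the reflected Lukasiewicz path by at most a sum of discrepancies along an ancestral line. The largest such sum $M$ in one tree satisfies $M = D + \max(M_1, \ldots, M_N)$, where $D$ and $N$ are the discrepancy and the number of children of the root. A union bound in this equation leads to $x \PP(M > x) \to 0$, which is just what is needed to discard the error in all the trees at once.

\subsection{Related work}

Several ingredients have precedents. The expression of the height and of the Lukasiewicz path as sums over ancestors is in~\cite{SS18}, following~\cite{LGLJ98}. Marckert and Mokkadem~\cite{MM03} compared these two processes uniformly for Galton--Watson trees, and the time change from height to contour is classical~\cite[Section~2.4]{DLG02}. Sums of marks along ancestral lines are also controlled in the study of stable looptrees and decorated stable trees, see~\cite{CK14, SSS23} and~\cite[Section~8]{Stufler26}.

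The variable $M$ is a weighted height as in~\cite{DKW91}, or equivalently the maximal displacement of a critical branching random walk. Studying such a maximum through an equation for its tail goes back to~\cite{SF79}, see also~\cite{LS15}. Closest to our Lemma~\ref{lemma:M} is an upper bound of Profeta~\cite{Profeta25}, who also integrates the equation and compares the tail at two proportional scales. In these four papers displacements are independent of offspring numbers, whereas $D$ and $N$ are dependent here.

\subsection{Organization of the paper}

The model, the theorem and the three textbook facts that we use are stated in Section~\ref{sec:statement}. The proof occupies Section~\ref{sec:proof}.

\section{Statement of main results} \label{sec:statement}

\subsection{General notation}

We write $[x]$ for the integer part of $x$, $x^+ = \max(x,0)$ and $x \wedge y = \min(x,y)$. For a point measure $\nu$ on $(0,\infty)$, possibly with multiple atoms, $\lvert \nu \rvert$ is its mass and $\nu(t) = \nu((0,t])$. The space $\mathbb{D}(\R^d)$ of c\`adl\`ag functions from $[0,\infty)$ to $\R^d$ carries the Skorohod $J_1$ topology. The arrows $\Rightarrow$ and $\fdd$ stand for weak convergence and for convergence of finite-dimensional distributions.

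\subsection{CMJ forest} \label{sub:CMJ}

Let $V > 0$ be a random variable and $\mu$ an independent point process on $(0,\infty)$ with $\mu(t) < \infty$ for all $t$. Let $\cP$ be the restriction of $\mu$ to $(0,V]$, and put $N = \lvert \cP \rvert = \mu(V)$. The forest is a sequence of independent CMJ trees with characteristic $(V,\cP)$, whose roots are born at time $0$. Under Assumption~A below these trees are almost surely finite.

As in~\cite{SS18}, the individuals are numbered $0, 1, 2, \ldots$ in depth-first order, one tree after the other, with siblings visited from the last-born to the first-born. Simultaneous births are ranked in a fixed way. The characteristics $(V_n, \cP_n)$ of the successive individuals are i.i.d. With $N_n = \lvert \cP_n \rvert$, the Lukasiewicz path and its reflection are
\[ S(n) = \sum_{k=0}^{n-1} (N_k - 1), \qquad \uS(n) = S(n) - \min_{k \leq n} S(k). \]

Let us recall what they count. Say that $m$ is \emph{waiting} at step $n$ if $m > n$ and $m$ has a parent with index less than $n$. The number $Q(n)$ of waiting individuals satisfies $Q(0) = 0$ and $Q(n+1) = (Q(n) + N_n - 1)^+$, and $n+1$ is a root exactly when $Q(n) + N_n = 0$. It follows by induction that $Q = \uS$, and that $n$ belongs to tree number $1 - \min_{k \leq n} S(k)$.

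The height $\HH(n)$ is the birth time of $n$. The contour process $\CC$ of~\cite{SS18} is the height of a particle that goes around the forest at unit speed. It reaches the birth point of $n$ at time
\begin{equation} \label{eq:K}
	K(n) = 2 \sum_{k=0}^{n-1} V_k - \HH(n).
\end{equation}
On $[K(n), K(n+1)]$ it rises with slope $1$ from $\HH(n)$ to $\HH(n) + V_n$, and then falls with slope $-1$ to $\HH(n+1)$. In particular $K(n+1) - K(n) \geq V_n$, so that $K$ increases to infinity.

\subsection{Assumptions on $(V,\mu)$}

Our assumptions are those of~\cite{SS21}.

\begin{assumptionA}
There are constants $\gamma \in (1,2)$ and $0 < a' < a < \infty$ such that:
\begin{itemize}
	\item[\textnormal{(C)}] $\E(\mu(V)) = 1$;
	\item[\textnormal{(V)}] $V$ is in the domain of attraction of a $\gamma$-stable law;
	\item[\textnormal{(R1)}] $\mu(t)/t \to 1/a$ in $L_1$ as $t \to \infty$;
	\item[\textnormal{(R2)}] $p \PP(v_p \mu(x/v_p)/x \geq 1/a') \to 0$ as $p \to \infty$, for every $x > 0$.
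\end{itemize}
\end{assumptionA}

Condition (V) means that $\oF(y) = \PP(V > y)$ is regularly varying with index $-\gamma$. In (R2) and below, $v_p \to 0$ is a sequence such that $p \oF(x/v_p) \to x^{-\gamma}$ for every $x > 0$. Since $\gamma > 1$, we have $\E(V) < \infty$, hence $y \oF(y) \to 0$, hence $p v_p \to \infty$.

\subsection{Main result}

For $t \geq 0$ put
\[ S_p(t) = v_p S([pt]), \quad \uS_p(t) = v_p \uS([pt]), \quad \HH_p(t) = v_p \HH([pt]), \quad \CC_p(t) = v_p \CC(pt). \]
Let $S_\infty$ be the centered, spectrally positive $\gamma$-stable L\'evy process whose L\'evy measure gives mass $(ax)^{-\gamma}$ to $(x,\infty)$. Its Laplace exponent is
\begin{equation} \label{eq:psi}
	\log \E \big( e^{-\lambda S_\infty(1)} \big) = \int_0^\infty (e^{-\lambda x} - 1 + \lambda x) \frac{\gamma \, \dd x}{a^\gamma x^{\gamma+1}} = -\Gamma(1-\gamma) \left( \frac{\lambda}{a} \right)^\gamma.
\end{equation}
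Finally, let $\uS_\infty(t) = S_\infty(t) - \inf_{[0,t]} S_\infty$.

\begin{theorem} \label{thm:main}
Under Assumption~A,
\begin{equation} \label{eq:main}
	(\HH_p, \CC_p, \uS_p) \fdd \big( a \uS_\infty, \ a \uS_\infty(\,\cdot\,/(2\E(V))), \ \uS_\infty \big).
\end{equation}
Moreover, $(\HH_p, \uS_p) \Rightarrow (a \uS_\infty, \uS_\infty)$ in $\mathbb{D}(\R^2)$.
\end{theorem}

The convergence~\eqref{eq:main} is Theorem~2.1 of~\cite{SS21}. Our proof relies on the following classical facts.
\begin{description}
	\item[Karamata's theorem] If a tail function $G$ is regularly varying with index $-\gamma \in (-2,-1)$, then as $y \to \infty$,
	\[ \int_0^y t G(t) \, \dd t \sim \frac{y^2 G(y)}{2-\gamma} \quad \text{and} \quad \int_y^\infty G(t) \, \dd t \sim \frac{y G(y)}{\gamma-1}, \]
	see~\cite[Theorem~1.5.11]{BGT89}.
	\item[Stable invariance principle] If $\E(N) = 1$ and $p \PP(N > x/v_p) \to (ax)^{-\gamma}$ for every $x > 0$, then $S_p \Rightarrow S_\infty$ in $\mathbb{D}(\R)$, and so $\uS_p \Rightarrow \uS_\infty$ by continuity of the reflection map~\cite[Theorems~4.5.3 and~13.5.1]{Whitt02}.
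	\item[Evaluation at a continuity point] If $f_p \to f$ in $\mathbb{D}(\R)$, $s_p \to s$ and $f$ is continuous at $s$, then $f_p(s_p) \to f(s)$~\cite[Proposition~VI.2.1]{JS03}.
\end{description}

\begin{remark}
The second assertion of the theorem proves, for the height process, the functional convergence conjectured in~\cite[Remark~2.4]{SS21}. The contour process cannot converge in the $J_1$ topology, because it is continuous and its limit is not.
\end{remark}

\begin{remark}
The Laplace exponent printed in~\cite[Equation~(2.1)]{SS21} has the reciprocal of the constant $-\Gamma(1-\gamma)$. This is a slip in the normalization: the tail estimate for $N$, which is the same in~\cite[Lemma~4.1]{SS21} and in Lemma~\ref{lemma:D} below, forces the value~\eqref{eq:psi}.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Assumption~A is in force from now on. The discrepancy of $(V,\cP)$ is
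\[ D = \sup_{0 \leq t \leq V} \lvert a \cP(t) - t \rvert, \]
and $D_n$ denotes that of $(V_n,\cP_n)$. Taking $t = V$ gives $\lvert aN - V \rvert \leq D$. Let $W(n)$ be the sum of the discrepancies of $n$ and of all its ancestors, and let $W^*(n) = \max_{k \leq n} W(k)$.

\subsection{Preliminary results}

\subsubsection{Pathwise comparison}

The first lemma is deterministic. It reduces the theorem to showing that $W^*$ is negligible.

\begin{lemma} \label{lemma:path}
For every $n \geq 0$,
\begin{equation} \label{eq:H}
	\lvert \HH(n) - a \uS(n) \rvert \leq W(n) - D_n,
\end{equation}
and for every $t \in [K(n), K(n+1)]$,
\begin{equation} \label{eq:C}
	a \uS(n) - a - W^*(n+1) \leq \CC(t) \leq a \uS(n+1) + a + W^*(n+1).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of~\eqref{eq:H} vanish if $n$ is a root. Otherwise, suppose that $n$ is the $j$th-born child of $k$, and is born when $k$ has age $r$. The individuals waiting at step $n$ are those waiting at step $k$, together with the $j-1$ elder siblings of $n$. Thus
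\[ \HH(n) = \HH(k) + r \quad \text{and} \quad \uS(n) = \uS(k) + j - 1. \]
Since $\cP_k(r-) \leq j-1 \leq \cP_k(r)$, we have $\lvert r - a(j-1) \rvert \leq D_k$. Summing along the ancestral line gives~\eqref{eq:H}.

For $t \in [K(n), K(n+1)]$, the bounds~\eqref{eq:H} and $V_n \leq a N_n + D_n$ give
\[ \HH(n) \wedge \HH(n+1) \leq \CC(t) \leq \HH(n) + V_n \leq a (\uS(n) + N_n) + W(n). \]
Both inequalities in~\eqref{eq:C} now follow from~\eqref{eq:H} and $\uS(n+1) \geq \uS(n) + N_n - 1$.
\end{proof}

\subsubsection{Tail behavior of $D$ and $N$}

Let $G(y) = \PP(N > y)$.

\begin{lemma} \label{lemma:D}
As $y \to \infty$, we have $G(y) \sim \oF(ay)$ and $\PP(D > y) = o(G(y))$. In particular, $G$ is regularly varying with index $-\gamma$, $S_p \Rightarrow S_\infty$ and $\uS_p \Rightarrow \uS_\infty$.
\end{lemma}

\begin{proof}
Let $\Delta(t) = \sup_{s \leq t} \lvert a \mu(s) - s \rvert$, so that $D = \Delta(V)$. Since $s \mapsto \mu(s)$ is non-decreasing, for every integer $m \geq 1$ we have
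\[ \Delta(t) \leq t/m + \max_{1 \leq i \leq m} \lvert a \mu(it/m) - it/m \rvert. \]
Hence $\Delta(t)/t \to 0$ in probability, by (R1).

Let $\delta = a'/a < 1$ and $L > 1$. Splitting according to the position of $V$ relative to $\delta y$ and $Ly$, and using the independence of $V$ and $\mu$, we get
\[ \PP(D > y) \leq \PP(\Delta(\delta y) > y) + \oF(\delta y) \, \PP(\Delta(Ly) > y) + \oF(Ly). \]
Take $y = 1/v_p$. As $\Delta(\delta y) \leq \max(\delta y, a\mu(\delta y))$, the first term is at most $\PP(a \mu(\delta y) > y)$, which is $o(1/p)$ by (R2) with $x = \delta$. The second term is $o(1/p)$ because $\PP(\Delta(Ly) > y) \to 0$. The third is equivalent to $L^{-\gamma}/p$. Since $L$ is arbitrary, $p \PP(D > 1/v_p) \to 0$. For a general large $y$, let $p$ be the largest integer with $1/v_p \leq y$. Then, as $y \to \infty$,
\[ \frac{\PP(D > y)}{\oF(y)} \leq \frac{\PP(D > 1/v_p)}{\oF(1/v_{p+1})} \to 0. \]

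Finally, $\lvert aN - V \rvert \leq D$ implies, for $0 < \varepsilon < a$,
\[ \oF((a+\varepsilon) y) - \PP(D > \varepsilon y) \leq G(y) \leq \oF((a-\varepsilon) y) + \PP(D > \varepsilon y). \]
Dividing by $\oF(ay)$ and letting $y \to \infty$, then $\varepsilon \to 0$, gives $G(y) \sim \oF(ay)$, and therefore $\PP(D > y) = o(G(y))$. Thus $p G(x/v_p) \to (ax)^{-\gamma}$, and by (C) the stable invariance principle applies.
\end{proof}

\begin{lemma} \label{lemma:mixed}
As $y \to \infty$, we have $\E \big[ \frac{N}{y} \big( 1 \wedge \frac{D}{y} \big) \big] = o(G(y))$.
\end{lemma}

\begin{proof}
Let $\phi(x) = x (1 \wedge x)$. For any random variable $X \geq 0$,
\[ \E(\phi(X/y)) = \frac{2}{y^2} \int_0^y t \, \PP(X > t) \, \dd t + \frac{1}{y} \int_y^\infty \PP(X > t) \, \dd t. \]
By Karamata's theorem, $\E(\phi(N/y)) \sim c \, G(y)$ for some $c \in (0,\infty)$. The same formula gives $\E(\phi(D/y)) = o(G(y))$, because $\PP(D > t) = o(G(t))$ and a bounded range of $t$ contributes only $O(y^{-2}) = o(G(y))$.

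For $b, d \geq 0$ we have $b (1 \wedge d) \leq \phi(\max(b,d)) \leq \phi(b) + \phi(d)$. Taking $b = \varepsilon N/y$ and $d = D/y$, with $\varepsilon > 0$ fixed, we obtain
\[ \E \left[ \frac{N}{y} \left( 1 \wedge \frac{D}{y} \right) \right] \leq \frac{\E(\phi(\varepsilon N/y)) + \E(\phi(D/y))}{\varepsilon} = \big( c \, \varepsilon^{\gamma-1} + o(1) \big) G(y). \]
It remains to let $\varepsilon \to 0$.
\end{proof}

\subsection{Negligibility of $W^*$}

Let $M$ be the maximum of $W$ over the first tree. The next lemma is the main step of the proof.

\begin{lemma} \label{lemma:M}
As $x \to \infty$, we have $x \PP(M > x) \to 0$.
\end{lemma}

\begin{proof}
Let $u(x) = \PP(M > x)$ and $h(x) = x u(x)$. By the branching property,
\[ M = D + \max(M_1, \ldots, M_N), \]
where $D$ and $N$ refer to the root, the $M_i$ are independent copies of $M$, independent of $(N,D)$, and an empty maximum is $0$. Let $y > 0$, $D' = D \wedge y$ and $x \in [2y,3y]$. A union bound conditionally on $(N,D)$ gives
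\[ u(x) \leq \PP(D > y) + \E \big[ 1 \wedge \big( N u(x - D') \big) \big]. \]
We have $1 \wedge z = z - (z-1)^+$ and $u(x - D') \geq u(3y)$, while $u(x) = \E[N u(x)]$ by (C). Therefore
\[ \E \big[ (N u(3y) - 1)^+ \big] \leq \PP(D > y) + \E \big[ N \big( u(x - D') - u(x) \big) \big]. \]
We average this inequality over $x \in [2y,3y]$. Since
\[ \int_{2y}^{3y} \big( u(x - D') - u(x) \big) \, \dd x \leq \int_{2y - D'}^{2y} u(x) \, \dd x \leq D' u(y), \]
the result is
\begin{equation} \label{eq:key}
	\E \big[ (N u(3y) - 1)^+ \big] \leq \PP(D > y) + h(y) \, \E \left[ \frac{N}{y} \left( 1 \wedge \frac{D}{y} \right) \right].
\end{equation}

Fix $L > 0$. Restricting the expectation to $\{N > 3Ly\}$ shows that the left-hand side of~\eqref{eq:key} is at least $(L h(3y) - 1) G(3Ly)$. By Lemmas~\ref{lemma:D} and~\ref{lemma:mixed}, the right-hand side is $(1 + h(y)) \, o(G(y))$. As $G(3Ly)/G(y) \to (3L)^{-\gamma} > 0$, we get $L h(3y) \leq 1 + (1 + h(y)) \, o(1)$. Hence there is $y_0 > 0$ such that
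\[ h(3y) \leq \frac{2}{L} + \frac{h(y)}{2}, \qquad y \geq y_0. \]
For $y \in [y_0, 3y_0]$ we have $h(y) \leq 3y_0$, and so by induction $h(3^k y) \leq 4/L + 3 y_0 2^{-k}$ for all $k \geq 0$. Thus $\limsup_{x \to \infty} h(x) \leq 4/L$, and $L$ is arbitrary.
\end{proof}

\begin{corollary} \label{cor:W}
For every $T > 0$, we have $v_p W^*([pT]) \to 0$ in probability.
\end{corollary}

\begin{proof}
The individuals $0, \ldots, [pT]$ lie in the first $1 - \min_{k \leq pT} S(k)$ trees. For $\varepsilon, L > 0$, a union bound over the first $[L/v_p]$ trees thus gives
\[ \PP \big( v_p W^*([pT]) > \varepsilon \big) \leq \PP \Big( v_p - \inf_{[0,T]} S_p > L \Big) + \frac{L}{v_p} \PP \Big( M > \frac{\varepsilon}{v_p} \Big). \]
The last term vanishes as $p \to \infty$, by Lemma~\ref{lemma:M}. Since $S_p \Rightarrow S_\infty$, the variables $\inf_{[0,T]} S_p$ are tight, so the first term vanishes as $L \to \infty$, uniformly in $p$.
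\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{The height process}

By~\eqref{eq:H} and Corollary~\ref{cor:W}, for every $T > 0$,
\begin{equation} \label{eq:H-close}
	\sup_{t \leq T} \lvert \HH_p(t) - a \uS_p(t) \rvert \to 0 \quad \text{in probability.}
\end{equation}
Since $\uS_p \Rightarrow \uS_\infty$ by Lemma~\ref{lemma:D}, this proves that $(\HH_p, \uS_p) \Rightarrow (a\uS_\infty, \uS_\infty)$ in $\mathbb{D}(\R^2)$.

\subsubsection{The contour process}

Fix $t \geq 0$, let $s = t/(2\E(V))$, and define $n_p$ by $K(n_p) \leq pt < K(n_p+1)$. For each $r \geq 0$ the variables $\HH_p(r)$ are tight, and $p v_p \to \infty$. So~\eqref{eq:K} and the law of large numbers give
\[ \frac{K([pr])}{p} = \frac{2}{p} \sum_{k=0}^{[pr]-1} V_k - \frac{\HH_p(r)}{p v_p} \to 2 \E(V) r \quad \text{in probability.} \]
As $K$ is increasing, it follows that $n_p/p \to s$ in probability. By~\eqref{eq:C},
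\[ a \uS_p \Big( \frac{n_p}{p} \Big) - \eta_p \leq \CC_p(t) \leq a \uS_p \Big( \frac{n_p+1}{p} \Big) + \eta_p, \qquad \eta_p = v_p \big( a + W^*(n_p+1) \big), \]
and $\eta_p \to 0$ in probability by Corollary~\ref{cor:W} with $T = s+1$.

Let $s_p$ be either $n_p/p$ or $(n_p+1)/p$. Since $s$ is deterministic, $(\uS_p, s_p) \Rightarrow (\uS_\infty, s)$, and $\uS_\infty$ is almost surely continuous at $s$. Evaluation at a continuity point and the continuous mapping theorem then give $\uS_p(s_p) - \uS_p(s) \to 0$ in probability. Therefore
\begin{equation} \label{eq:C-close}
	\CC_p(t) - a \uS_p \big( t/(2\E(V)) \big) \to 0 \quad \text{in probability.}
\end{equation}

Finally, $\uS_p \fdd \uS_\infty$ because the limit has no fixed time of discontinuity. Together with~\eqref{eq:H-close} and~\eqref{eq:C-close}, this gives~\eqref{eq:main} and completes the proof. \qed

\begin{remark}
Conditions (R1) and (R2) and the independence of $V$ and $\mu$ were used only to prove that $\PP(D > y) = o(\oF(y))$. Theorem~\ref{thm:main} therefore holds for every characteristic $(V,\cP)$ that satisfies this estimate, $\E(\lvert \cP \rvert) = 1$ and (V). Also, convergence in probability is enough in (R1).
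\end{remark}

\end{document}
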